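\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\es}[2]{[#1{\leftarrow}#2]}
\newcommand{\ms}[2]{\{#1{\leftarrow}#2\}}
\newcommand{\plug}[1]{\langle #1\rangle}
\newcommand{\hole}{\plug{\cdot}}
\newcommand{\shift}{\rightharpoonup}
\newcommand{\move}{\rightsquigarrow}
\newcommand{\streq}{\equiv_{str}}
\newcommand{\R}{\mathrel{\mathcal{R}}}
\newcommand{\Cl}{\mathrel{\mathcal{S}}}
\newcommand{\Al}{\mathrel{\widehat{\mathcal{S}}}}

\title{Compatibility of Net Similarity by Alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
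Net similarity, introduced by Accattoli, Lancelot, and Faggian, compares
call-by-value normal forms up to structural equivalence. Their main theorem
states that it is compatible, hence sound for the contextual preorder, and
that the same holds when structural equivalence is replaced by an abstract
\emph{mirror}. We give a short proof. Call two terms \emph{aligned} when they
differ only in the bodies of their abstractions, and these bodies are related.
Related terms that terminate can be aligned, and aligned terms reduce in
lockstep. The two facts are proved independently, without nested induction,
big-step derivations, or an analysis of normal forms under substitution. For
abstract mirrors, the original statement lacks a hypothesis. We supply one,
and show by counterexamples that it cannot be dropped.
\end{abstract}

\section{Introduction}

A relation between programs supports local reasoning only if it is
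\emph{compatible}, that is, preserved by contexts. Normal form similarities,
which go back to \citet{San94}, are convenient because their definition
mentions neither contexts nor arguments. For the same reason, their
compatibility requires an argument: a context may substitute for the free
variables of a normal form and restart its evaluation.

\paragraph{Net Similarity.}
\citet{ALF23} define a call-by-value normal form similarity on the value
substitution calculus (VSC) of \citet{AP12}. It identifies all diverging
terms, and it may rearrange a normal form before decomposing it. The permitted
rearrangements form an equivalence called a \emph{mirror}, and \emph{net
similarity} is obtained when the mirror is the structural equivalence of the
VSC. Their main theorem says that mirrored similarities, net similarity among
them, are closed under contexts, substitution of values, and the mirror, and
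are therefore included in the contextual preorder.

\paragraph{The Existing Proof.}
Their proof follows \citet{Las99}. One closes the similarity under the desired
operations and shows that the closure is a simulation, by a lexicographic
induction on the length of an evaluation and the size of a derivation. Every
case has to deliver two related \emph{normal forms}. Normal forms, however,
are preserved by neither applications nor substitutions. Much of the proof is
thus spent on recognizing when a substituted normal form is still normal, on
finding the matching redex when it is not, and on matching lists of explicit
substitutions across the mirror.

\paragraph{Alignment.}
We replace normality by a property that the operations do preserve. Let $\Cl$
be the closure of the similarity. Write $t\Al u$ when $t$ and $u$ are
identical outside abstractions and their corresponding abstractions have
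$\Cl$-related bodies. Write $\move$ for evaluation steps and $\sim$ for
conversion modulo the mirror. The proof consists of two facts.
\begin{enumerate}
\item \emph{Alignment}: if $t\Cl u$ and $t$ terminates, then
$t\move^* t'\Al u'\sim u$ for some $t'$ and $u'$, not necessarily normal.
Each of the three relations in this chain is closed under application,
explicit substitution, and substitution of values. These operations are
therefore handled by one case, in which no new redex is examined.
\item \emph{Lockstep}: if $t\Al u$ and $t\move t'$, then $u\move u'$ with
$t'\Cl u'$. The reason is that weak evaluation does not inspect the bodies of
abstractions.
\end{enumerate}
Alternating the two facts along the evaluation of $t$ gives the theorem. All
uses of the mirror accumulate in $\sim$ and are dealt with once, at the end.
The two proofs compare as follows, leaving aside the lemmas that concern only
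rewriting.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & \citet{ALF23} & Here\\
\hline
Statements preparing the main lemma & 14 & 4\\
Inductions on steps and on derivations & nested & independent\\
Application and the two substitutions & three cases, with sub-cases & one case\\
Big-step system and auxiliary strategy & used & not used\\
Grammar of normal forms & used & not used\\
\hline
\end{tabular}
\end{center}

\paragraph{A Missing Hypothesis.}
For net similarity we prove the theorem exactly as stated by \citet{ALF23}.
For arbitrary mirrors, their statement is false, even for one of the fragments
of structural equivalence that they list. Their proof uses a property that
does not follow from the definition of mirror: the last case of their main
lemma transfers the mirror from two terms to the results of their evaluation,
and a lemma on inert terms does so after applying both terms to an argument.
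We assume this transfer, for all evaluation contexts, under the name
\emph{stability}. Sect.~\ref{sect:necessity} gives the counterexamples. It
also shows that, among the mirrors generated by structural axioms, the stable
ones are exactly those for which the theorem is true.

\paragraph{Related Work.}
The only earlier proof of the theorem that we know is the one just described.
Proving compatibility by means of a closure is the idea of \citet{How96}. Our
closure is that of \citet{Las99}, with the mirror rule of \citet{ALF23}
enlarged to conversion. For eager normal form bisimilarity, \citet{Las05}
obtains compatibility through a continuation-passing translation, and
\citet{BLP19} through small-step up-to techniques. The latter is the closest
precedent for treating the closure rules without evaluating to normal form.
Both works concern deterministic reductions and have no mirror. The relation
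$\Al$ iterates the compatible refinement of \citet{Gor95} until it meets an
abstraction. If the condition on bodies is dropped, it becomes the equality at
depth $0$ used by \citet{AGK24} in their study of genericity.

\paragraph{Proofs.}
The only result about the VSC that we import is its diamond property.
Sections~\ref{sect:prelim}--\ref{sect:net} contain the definitions and prove
the other rewriting facts that we need. The new argument is in
Sect.~\ref{sect:compat}.

\section{Preliminaries}\label{sect:prelim}

\paragraph{Contexts and Compatibility.}
A context $C$ is a term with one hole $\hole$, and $C\plug t$ is obtained by
filling the hole with $t$, possibly capturing variables. A relation $\R$ is
\emph{compatible} if $t\R u$ implies $C\plug t\R C\plug u$ for every $C$.
Terms are taken up to $\alpha$-equivalence. All the relations that we define
are invariant under permutations of variables, so bound variables are always
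chosen fresh.

\paragraph{Diamond.}
A reduction $\to$ is \emph{diamond} if any two distinct one-step reducts of a
term have a common one-step reduct. We use the standard consequence: if $t$
has a normal form, then every maximal reduction from $t$ ends in that normal
form, after the same number $|t|$ of steps. We then say that $t$
\emph{terminates}. Otherwise $t$ \emph{diverges}, and we set $|t|=\infty$. In
both cases, $t\to u$ implies $|t|=|u|+1$.

\section{The Value Substitution Calculus and Its Results}\label{sect:vsc}

Here we recall the calculus and the notion of evaluation on which the
similarities are based.
\[
\begin{array}{rrcl}
\text{Terms} & t,u,s,r &::=& v \mid tu \mid t\es xu\\
\text{Values} & v,w &::=& x\mid \lambda x.t\\
\text{Lists} & L &::=& \hole \mid L\es xt\\
\text{Frames} & F &::=& \hole s \mid s\hole \mid s\es y\hole \mid \hole\es ys\\
\text{Evaluation contexts} & E &::=& \hole \mid F\plug E
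\end{array}
\]
The \emph{explicit substitution} (ES) $t\es xu$ binds $x$ in $t$, while
$t\ms xv$ denotes capture-avoiding substitution. We set $I=\lambda x.x$ and
$\Omega=(\lambda x.xx)(\lambda x.xx)$. Reduction $\to$ is the closure under
evaluation contexts of the capture-avoiding rules
\[
L\plug{\lambda x.s}\,r\ \mapsto\ L\plug{s\es xr}
\qquad\qquad
r\es x{L\plug v}\ \mapsto\ L\plug{r\ms xv}.
\]

\begin{proposition}[Diamond, \citealp{AP12}]
The reduction $\to$ is diamond.
\end{proposition}

Closed normal forms are abstractions. Indeed, by induction, in a closed normal
term $tu$ or $u\es xt$ the subterm $t$ would be an abstraction, giving a redex.

\paragraph{Contextual Preorder.}
We write $t\precsim^v_C u$ if termination of $C\plug t$ implies termination of
$C\plug u$, for every $C$ closing both terms. On terms without ES, this
implies the contextual preorder of the calculus of \citet{Plo75}. Indeed, a
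weak $\beta_v$-step is simulated by two $\to$-steps, and closed weak
$\beta_v$-normal forms are abstractions. So a closed term without ES
terminates in one calculus if and only if it terminates in the other.

\paragraph{Structural Equivalence.}
The relation $\streq$ is the least compatible equivalence such that
\[
F\plug{t\es xu}\ \streq\ F\plug t\es xu
\]
whenever $x$ does not occur in $F$ and $F$ captures no free variable of $u$.
The four kinds of frame give four axioms, named $@l$, $@r$, $ass$, and $com$
in the order of the grammar. A \emph{shift} is a use of $@l$ from left to
right in an evaluation context:
\[
E\plug{t\es xu\,s}\ \shift\ E\plug{(ts)\es xu}.
\]
The first point of the next lemma is due to \citet{AP12}; see also
\citet[Lemma~5]{AG16}. We prove it because the same inspection gives the
second point.

\begin{lemma}[Commutation]\label{l:comm}
\hfill
\begin{enumerate}
\item \emph{Structural equivalence}: if $a\streq b$ and $a\to a'$, then
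$b\to b'$ with $a'\streq b'$.
\item \emph{Shifts}: if $a\shift^* b$, then every step $a\to a'$ is matched by
a step $b\to b'$ with $a'\shift^* b'$, and every step of $b$ is matched in
this way by a step of $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat a single use of an axiom,
$a=C\plug{F\plug{t\es xu}}$ and $b=C\plug{F\plug t\es xu}$, and a step from
either term. Let $s$ be the term in $F$. There are three possibilities for the
root of the redex.
\begin{itemize}
\item \emph{It is the displayed ES}, so $u=L\plug v$. The reducts contain
$F\plug{L\plug{t\ms xv}}$ and $L\plug{F\plug{t\ms xv}}$. The same axiom, used
from left to right once for each ES of $L$, relates them.
\item \emph{It is the constructor of $F$}, which is a redex in $a$ exactly
when it is one in $b$. For $@l$ and $ass$, the two reducts coincide. For $@r$
we have $s=L\plug{\lambda y.r}$, and we obtain $L\plug{r\es y{t\es xu}}$ and
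$L\plug{r\es yt}\es xu$. These are related by $ass$ followed by one $com$ for
each ES of $L$. For $com$ we have $s=L\plug v$, and we obtain
$L\plug{t\ms yv\es xu}$ and $L\plug{t\ms yv}\es xu$, related by uses of $com$.
\item \emph{It is elsewhere}: in $t$, $u$, $s$, or $C$. The axiom can meet the
pattern of the redex only by rearranging its list $L$, through $ass$ or $com$.
So the redex is present in both terms. Firing it preserves the instance of the
axiom, up to changing its subterms and its position, unless the instance lies
inside the substituted value, in which case it is copied or erased. A shift is
not inside a value, and remains a single shift.\qedhere
\end{itemize}
\end{proof}

\paragraph{Results.}
A \emph{move} $\move$ is a $\to$-step or a shift. Moves are preserved by
evaluation contexts and by substitution of values, as the three rules show. A
\emph{result} is a term with no move, and $n,m$ range over results. We write
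$t\Downarrow n$ if $t\move^* n$.

\begin{lemma}[Evaluation]\label{l:eval}
\hfill
\begin{enumerate}
\item \emph{Invariance}: a term has a result if and only if it terminates, and
the result is unique. If $t\move u$, then $t\Downarrow n$ if and only if
$u\Downarrow n$.
\item \emph{Well-foundedness}: a terminating term has no infinite sequence of
moves.
\end{enumerate}
\end{lemma}

\begin{proof}
A shift decreases the number of pairs formed by an application and an ES below
it. Two shifts do not overlap, and they copy and erase nothing, so they
commute. Hence $\shift$-normal forms exist and are unique. By
Lemma~\ref{l:comm}.2, if $t\shift u$ then $|t|=|u|$, and the $\to$-normal
forms of $t$ and $u$, if any, are related by $\shift^*$. Thus the
$\shift$-normal form of the $\to$-normal form of a term is a result, and moves
change neither its existence nor its value. This gives Point~1. For Point~2,
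steps decrease $|t|$, while shifts preserve it and terminate.
\end{proof}

\begin{remark}
The relation $\Downarrow$ is the big-step evaluation of \citet{ALF23}. Their
rules return values unchanged. On $tu$, they evaluate $t$ to $L\plug a$, with
$a$ not an ES. If $a=\lambda x.s$, they return $L\plug n$ where
$s\es xu\Downarrow n$, and otherwise $L\plug{an}$ where $u\Downarrow n$. On
$t\es xu$, they evaluate $u$ to $m$. If $m=L\plug v$, they return $L\plug n$
where $t\ms xv\Downarrow n$, and otherwise $n\es xm$ where $t\Downarrow n$.
Each rule returns a result reachable from its input by moves. On a terminating
input, each recursive call decreases the pair formed by $|\cdot|$ and the
size. So the two definitions agree. We make no use of these rules.
\end{remark}

\section{Mirrored and Net Similarities}\label{sect:net}

The definitions in this section are those of \citet{ALF23}, except for
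stability.

\begin{definition}[Mirrors and stable mirrors]
A \emph{mirror} is an equivalence relation $\equiv_M$ with the first two
properties below. It is \emph{stable} if it also has the third.
\begin{enumerate}
\item \emph{Strong commutation}: if $t\equiv_M u$ and $t\to t'$, then
$u\to u'$ with $t'\equiv_M u'$. In particular, $|t|=|u|$.
\item \emph{Substitutivity}: if $t\equiv_M u$, then
$t\ms xv\equiv_M u\ms xv$.
\item \emph{Stability}: if $t\equiv_M u$ and $E\plug t\Downarrow n$, then
$E\plug u\Downarrow m$ with $n\equiv_M m$.
\end{enumerate}
\end{definition}

\begin{lemma}[Structural equivalence is a stable mirror]\label{l:stable}
Every compatible mirror containing the shifts is stable. The relation $\streq$
is such a mirror.
\end{lemma}

\begin{proof}
If $t\equiv_M u$, then $E\plug t\equiv_M E\plug u$. Their $\to$-normal forms
are equivalent by strong commutation, and each is equivalent to its result by
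shifts. The relation $\streq$ strongly commutes by Lemma~\ref{l:comm}.1, and
its axioms are preserved by substitution.
\end{proof}

\begin{definition}[Mirrored and net similarities]
A relation $\R$ is a \emph{simulation} for a mirror $\equiv_M$ if, whenever
$t\R u$, either $t$ diverges, or $t\Downarrow n$ and $u\Downarrow m$ and one
of the following holds:
\[
\begin{array}{llll}
\text{(var)} & n=x & \text{and } m=x;\\
\text{(abs)} & n=\lambda x.s & \text{and } m=\lambda x.s'
  & \text{with } s\R s';\\
\text{(app)} & n=n_1n_2 & \text{and } m\equiv_M m_1m_2
  & \text{with } n_1\R m_1 \text{ and } n_2\R m_2;\\
\text{(es)} & n=n_1\es x{n_2} & \text{and } m\equiv_M m_1\es x{m_2}
  & \text{with } n_1\R m_1 \text{ and } n_2\R m_2.
\end{array}
\]
\emph{Mirrored similarity} $\precsim_M$ is the largest simulation. \emph{Net
similarity} $\precsim_{net}$ is its instance for $\streq$.
\end{definition}

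\paragraph{Operations.}
We let $t_1\star t_2$ stand for any of the three \emph{operations}
\[
t_1t_2,\qquad t_1\es x{t_2},\qquad t_1\ms x{t_2},
\]
the last being defined only when $t_2$ is a value. A relation $\R$ is
\emph{closed under operations} if $t_1\R u_1$ and $t_2\R u_2$ imply
$t_1\star t_2\R u_1\star u_2$ whenever both sides are defined.

\begin{definition}[Mirrored Lassen closure]\label{def:closure}
The \emph{mirrored Lassen closure} $\precsim_M^{\mathcal L}$ is the least
relation $\R$ closed under the following rules:
\[
\frac{t\precsim_M u}{t\R u}\qquad
\frac{}{x\R x}\qquad
\frac{t\R u}{\lambda x.t\R\lambda x.u}\qquad
\frac{t_1\R u_1\quad t_2\R u_2}{t_1\star t_2\R u_1\star u_2}\qquad
\frac{t\R u\quad u\equiv_M u'}{t\R u'}
\]
\end{definition}

\section{Compatibility by Alignment}\label{sect:compat}

In this section we fix a stable mirror $\equiv_M$ and prove the theorem.

\paragraph{Conversion.}
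Let \emph{conversion} $\sim$ be the equivalence generated by moves and by the
pairs $(E\plug t,E\plug u)$ with $t\equiv_M u$. It is closed under evaluation
contexts, because its generators are. The three properties of the mirror enter
the proof through the next lemma.

\begin{lemma}[Conversion]\label{l:conv}
Conversion is a simulation.
\end{lemma}

\begin{proof}
Let $t\sim u$ and $t\Downarrow n$. By Lemma~\ref{l:eval}.1 and stability, each
generator of $\sim$ preserves results up to $\equiv_M$, in both directions. So
$u\Downarrow m$ with $m\equiv_M n$. If $n$ is an application or an ES, its
clause holds with $m_i=n_i$.

Let $n$ be a value. Substitute $I$ for all the free variables of $m$, in both
terms. Since $n$ remains a value, $m$ becomes a closed normal form, that is,
an abstraction. So $m$ is a value. For fresh $f$ and $z$, stability gives
$fn\equiv_M fm$. Substituting $\lambda g.gz$ for $f$ and performing two steps
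on each side gives $|nz|=|mz|$. Now, $|wz|=0$ exactly when the value $w$ is a
variable. Hence the mirror never relates a variable to an abstraction. Nor
does it relate distinct variables, as we could substitute $I$ for one of them.
Thus either (var) holds, or $n=\lambda x.s$ and $m=\lambda x.s'$. In the
latter case $s\sim nx\sim mx\sim s'$, which gives (abs).
\end{proof}

\paragraph{Aligned Terms.}
Let $\Cl$ be defined by the rules of Definition~\ref{def:closure}, with $\sim$
in place of $\equiv_M$ in the last one. It is reflexive and compatible, and
\begin{equation}\label{eq:incl}
{\precsim_M}\ \subseteq\ {\precsim_M^{\mathcal L}}\ \subseteq\ {\Cl}.
\end{equation}
Our goal is to show that $\Cl$ is a simulation.

\begin{definition}[Aligned terms]
Two terms are \emph{aligned}, written $t\Al u$, if this follows from the rules
\[
\frac{}{x\Al x}\qquad
\frac{t\Cl u}{\lambda x.t\Al\lambda x.u}\qquad
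\frac{t_1\Al u_1\quad t_2\Al u_2}{t_1t_2\Al u_1u_2}\qquad
\frac{t_1\Al u_1\quad t_2\Al u_2}{t_1\es x{t_2}\Al u_1\es x{u_2}}
\]
\end{definition}

Note that the premise of the second rule uses $\Cl$. By induction,
${\Al}\subseteq{\Cl}$.

\begin{lemma}[Operations]\label{l:op}
\hfill
\begin{enumerate}
\item \emph{Closure}: each of $\move^*$, $\Al$, and $\sim$ is closed under
operations.
\item \emph{Termination}: if $t_1\star t_2$ terminates, then so do $t_1$ and
$t_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Steps and shifts are preserved by evaluation contexts and by substitution of
values, and values have no moves. This gives Point~1 for $\move^*$. It also
turns an infinite reduction of an operand into one of $t_1\star t_2$, which
gives Point~2.

For $\Al$ and $\sim$, only substitution needs a check. If $t\Al u$ and
$v\Al w$, then $t\ms xv\Al u\ms xw$ by induction on $t\Al u$. The case of
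abstractions uses $v\Cl w$ and the closure of $\Cl$ under operations. If
$t\sim u$ and $v\sim w$, then
$t\ms xv\sim t\es xv\sim u\es xw\sim u\ms xw$.
\end{proof}

\begin{lemma}[Alignment]\label{l:align}
If $t\Cl u$ and $t$ terminates, then $t\move^* t'\Al u'\sim u$ for some $t'$
and $u'$.
\end{lemma}

\begin{proof}
Write $t\lhd u$ for the conclusion. The relation $\lhd$ is closed under
operations: from $t_i\move^* t_i'\Al u_i'\sim u_i$ for $i=1,2$,
Lemma~\ref{l:op}.1 gives
\[
t_1\star t_2\ \move^*\ t_1'\star t_2'\ \Al\ u_1'\star u_2'\ \sim\ u_1\star u_2.
\]
The two middle terms are defined, since $t_2'$ and $u_2'$ are values if $t_2$
is.

We first show that $t\precsim_M u$ and $t\Downarrow n$ imply $t\lhd u$, by
induction on the size of $n$. Let $u\Downarrow m$. In clauses (var) and (abs),
$t\move^* n\Al m\sim u$. In clauses (app) and (es), $n_i\precsim_M m_i$ and
$n_i\Downarrow n_i$, so $n_i\lhd m_i$ by the induction hypothesis. Then
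$t\move^* n_1\star n_2\lhd m_1\star m_2\sim u$, whence $t\lhd u$.

The statement now follows by induction on the derivation of $t\Cl u$. We have
just treated the first rule. The rules for variables and abstractions give
$t\Al u$ directly. For an operation, the operands of $t$ terminate by
Lemma~\ref{l:op}.2, so the induction hypothesis applies to them, and $\lhd$ is
closed under operations. For the last rule, $\sim$ is transitive.
\end{proof}

\begin{lemma}[Lockstep]\label{l:lock}
Let $t\Al u$.
\begin{enumerate}
\item \emph{Results}: if $t$ is a result, then so is $u$.
\item \emph{Moves}: if $t\move t'$, then $u\move u'$ with $t'\Cl u'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The terms $t$ and $u$ differ only in bodies of abstractions. Evaluation
contexts do not enter these bodies, and the three rules do not constrain them.
So $t$ and $u$ have the same kinds of moves at the same positions, which gives
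Point~1. For Point~2, perform the same move in both. The terms $t'$ and $u'$
then have the same one of the three forms
\[
E\plug{L\plug{s\es xr}},\qquad
E\plug{L\plug{r\ms xv}},\qquad
E\plug{(s_1s_2)\es xr}.
\]
They are built by the same sequence of operations from corresponding pieces of
$t$ and $u$, namely the displayed terms and the terms in the frames of $E$ and
$L$. Corresponding pieces are aligned, or are the bodies of aligned
abstractions, so they are $\Cl$-related. Since $\Cl$ is closed under
operations, $t'\Cl u'$.
\end{proof}

\paragraph{The Closure Is a Simulation.}
It remains to alternate the last two lemmas.

\begin{proposition}\label{prop:main}
\hfill
\begin{enumerate}
\item \emph{Aligned results}: if $t\Cl u$ and $t\Downarrow n$, then
$n\Al m\sim u$ for some result $m$.
\item \emph{Simulation}: $\Cl$ is a simulation.
\end{enumerate}
\end{proposition}

\begin{proof}
\hfill
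\begin{enumerate}
\item By well-founded induction on $t$ along $\move^+$
(Lemma~\ref{l:eval}.2). Alignment gives $t\move^* t'\Al u'\sim u$. If $t'$ is
a result, then $t'=n$, and we take $m=u'$ by Lemma~\ref{l:lock}.1. Otherwise
$t'\move t''$, and Lemma~\ref{l:lock}.2 gives $t''\Cl u''\sim u$. Then
$t''\Cl u$ and $t''\Downarrow n$, and the induction hypothesis applies.
\item Let $t\Cl u$ and $t\Downarrow n$, and take $m$ as in Point~1. By
Lemma~\ref{l:conv}, $u\Downarrow m'$, and the pair $(m,m')$ satisfies one of
the four clauses for $\sim$. The terms $n$ and $m$ are the same variable, or
have the same root constructor and $\Cl$-related immediate subterms. Since
$\Cl$ followed by $\sim$ is included in $\Cl$, the pair $(n,m')$ satisfies the
same clause for $\Cl$.\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}[Compatibility and soundness]\label{thm:main}
Let $\equiv_M$ be a stable mirror.
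\begin{enumerate}
\item \emph{The closure is redundant}:
${\precsim_M}={\precsim_M^{\mathcal L}}$.
\item \emph{Mirrored similarity}: $\precsim_M$ is compatible, and
${\precsim_M}\subseteq{\precsim^v_C}$.
\item \emph{Net similarity}: $\precsim_{net}$ is compatible, and
${\precsim_{net}}\subseteq{\precsim^v_C}$.
\end{enumerate}
\end{theorem}

\begin{proof}
\hfill
\begin{enumerate}
\item By Prop.~\ref{prop:main}, ${\Cl}\subseteq{\precsim_M}$. So the
inclusions in~\eqref{eq:incl} are equalities.
\item The relation ${\precsim_M}={\Cl}$ is compatible. Thus $t\precsim_M u$
gives $C\plug t\precsim_M C\plug u$. By the definition of simulation, if
$C\plug t$ terminates then so does $C\plug u$.
\item By Point~2 and Lemma~\ref{l:stable}.\qedhere
\end{enumerate}
\end{proof}

\section{Stability Cannot Be Dropped}\label{sect:necessity}

Here we justify the hypothesis added to the theorem. Both counterexamples use
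the following observation. If $n\equiv_M m$ are results and $n$ is not a
value, then $n\precsim_M m$, because adding $(n,m)$ to the identity relation
gives a simulation.

\paragraph{Arbitrary Mirrors.}
Strong commutation and substitutivity do not even ensure soundness.

\begin{proposition}[An unsound mirror]
There is a mirror such that ${\precsim_M}\not\subseteq{\precsim^v_C}$.
\end{proposition}

\begin{proof}
Let $t\equiv_M u$ if $|t\sigma|=|u\sigma|$ for every finite sequence $\sigma$
of substitutions of values. This is a substitutive equivalence. If
$t\equiv_M u$ and $t\to t'$, then $|u|>0$. Any step $u\to u'$ gives
$|t'\sigma|+1=|t\sigma|=|u\sigma|=|u'\sigma|+1$, so $t'\equiv_M u'$. Hence
$\equiv_M$ is a mirror.

For a closed value $v$, the length $|v\es zs|$ does not depend on $v$: one
normalizes $s$ and then fires the ES, if possible. So the results $I\es z{xx}$
and $(\lambda y.\Omega)\es z{xx}$ are equivalent, and therefore similar. In
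the context $(\lambda x.\hole)II$, the first reduces to $I$ and the second to
$\Omega$.
\end{proof}

\paragraph{Fragments of Structural Equivalence.}
The mirrors of interest to \citet{ALF23} are obtained by selecting structural
axioms, possibly restricting $@r$ to the frames $v\hole$. We write $@r_v$ for
this restriction.

\begin{proposition}[Stability is exact on fragments]
Let $\equiv_M$ be the compatible equivalence generated by a set of axioms
$A\subseteq\{@l,@r,@r_v,ass,com\}$, and assume that it is a mirror.
\begin{enumerate}
\item If $@l\in A$ or $A\subseteq\{ass,com\}$, then $\equiv_M$ is stable.
\item Otherwise, $\precsim_M$ is not compatible.
\end{enumerate}
\end{proposition}

\begin{proof}
\hfill
\begin{enumerate}
\item If $@l\in A$, apply Lemma~\ref{l:stable}. Let $A\subseteq\{ass,com\}$.
By compatibility and strong commutation, it suffices to show that two
$\to$-normal terms differing by one axiom have equivalent results. The result
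of a normal term is computed bottom-up. Values are unchanged, ESs are treated
componentwise, and $ts\Downarrow L\plug{an}$, where $t\Downarrow L\plug a$
with $a$ not an ES and $s\Downarrow n$. Free variables are preserved, so an
instance of $ass$ or $com$ at the root is sent to another instance. Moreover,
a use of these axioms in $L\plug a$ acts within $a$ or within $L$, and can be
repeated in $L\plug{an}$. The claim follows by induction on the context of the
axiom.
\item Now $A$ contains $@r$ or $@r_v$, but not $@l$. The results
$n=x\,(y\es y{zz})$ and $m=(xy)\es y{zz}$ are equivalent, so $n\precsim_M m$.
The application $nz$ is a result, whereas $mz\Downarrow(xyz)\es y{zz}$. No
axiom of $A$ applies to the latter term, since it has a single ES and $y$ is
free in $xy$. So it is not equivalent to an application, and
$nz\not\precsim_M mz$.\qedhere
\end{enumerate}
\end{proof}

The second case does occur. The fragment $\{@r_v,ass\}$, listed by
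\citet{ALF23}, is a mirror: the proof of Lemma~\ref{l:comm} stays within it,
because the list $L$ in the case of $@r$ is then empty.

\paragraph{Evaluation Without Shifts.}
The last failure arises because evaluation performs shifts that the mirror
cannot undo. One may instead define similarity using ordinary $\to$-normal
forms as results. Every compatible mirror is then stable, by strong
commutation, and Sect.~\ref{sect:compat} applies unchanged with $\to$ as the
only move. For this variant, Theorem~\ref{thm:main} holds for all compatible
mirrors.

\section{Conclusions}

The compatibility of net similarity rests on two independent facts. Alignment
is preserved by the operations that build terms, and weak evaluation treats
aligned terms alike. Neither fact requires the terms to be normal, which is
why no description of normal forms or of their substitution instances is
needed.

\paragraph{Future Work.}
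The argument of Sect.~\ref{sect:compat} applies to any equivalence, invariant
under renaming, for which Lemma~\ref{l:conv} holds. That lemma does not
mention numbers of steps. \citet{ALF23} leave open the addition of Moggi's
left identity law $x\es xt\equiv t$, which does not commute strongly with
reduction. Establishing Lemma~\ref{l:conv} in the presence of this law would
suffice to add it.

\end{document}
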